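# The sharp threshold for symmetric differences of intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl, Kiselev and Kupavskii conjectured that for $n>10k$ no intersecting family of $k$-subsets of $[n]$ has more symmetric differences than a full star. This was known for $n\ge 100k\ln k$ and $k\ge 50$. We prove the conjecture for every $k$ and determine its true range asymptotically. It holds for $n\ge(3+\sqrt5)(k-1)+1$, and the constant $3+\sqrt5$ is best possible. We also prove Frankl's conjecture on ordinary set differences for all $n\ge 5k-4$. That conjecture was known for $n\ge 50k\ln k$ and $k\ge50$.

## 1. Introduction

A family $\mathcal F\subseteq\binom{[n]}k$ is *intersecting* if any two of its members meet. It is a *star* if its members have a common element. A *full star* consists of all $k$-sets containing a fixed element. Put
$$\mathcal{SD}(\mathcal F)=\{F\triangle G:F,G\in\mathcal F\},\qquad \mathcal D(\mathcal F)=\{F\setminus G:F,G\in\mathcal F\}.$$
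We study the range of $n$ in which every intersecting family satisfies
$$|\mathcal{SD}(\mathcal F)|\le\sum_{i=0}^{k-1}\binom{n-1}{2i},\tag{1}$$
and the range in which every intersecting family satisfies
$$|\mathcal D(\mathcal F)|\le\sum_{i=0}^{k-1}\binom{n-1}{i}.\tag{2}$$
For $n\ge 2k$, a full star gives equality in both.

**Previous results.** Frankl [2] conjectured (2) for $n>2k$ and proved it for $n\ge k(k+3)$. Frankl, Kiselev and Kupavskii [3] proved (2) for $n\ge50k\ln k$ and $k\ge50$. They also showed that it fails for $n=ck$ when $2<c<4$ and $k$ is large.

In the same paper they conjectured that (1) holds for $n>10k$. Feng, Huang, Wang and Wu [1] proved (1) for $n\ge100k\ln k$ and $k\ge50$. To our knowledge these are the best previous results. Both rest on a concentration inequality that costs a factor $\ln k$, and neither (1) nor (2) was known in a range of the form $n\ge Ck$.

**New results.** Our main theorem proves the Frankl–Kiselev–Kupavskii conjecture, with $10$ replaced by $3+\sqrt5\approx5.236$. The case $k=1$ is trivial.

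**Theorem 1.** *Let $k\ge2$ and $n\ge(3+\sqrt5)(k-1)+1$. Every intersecting family $\mathcal F\subseteq\binom{[n]}k$ satisfies (1). The inequality is strict if $\mathcal F$ is not a star.*

The constant is optimal.

**Theorem 2.** *Let $k$ be sufficiently large and let $2k\le n\le(3+\sqrt5)k-8\sqrt{k\ln k}$. Then some intersecting family $\mathcal F\subseteq\binom{[n]}k$ violates (1).*

Thus the threshold for (1) is $n=(3+\sqrt5)k-O(\sqrt{k\log k})$. We also obtain a linear range for ordinary differences.

**Theorem 3.** *Let $k\ge2$ and $n\ge5k-4$. Every intersecting family $\mathcal F\subseteq\binom{[n]}k$ satisfies (2), with equality only for full stars.*

Together with the examples in [3], this places the optimal constant for (2) between $4$ and $5$. We do not determine it.

**Method.** Colour each symmetric difference $F\triangle G$ of the largest possible size by the single element of $F\cap G$. Colour classes of differences also appear in [1, 3]. We observe that distinct classes intersect each other so strongly that all of them can be moved into one Kneser graph on $n-1$ points, with no edges between classes.

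A degree-weighted form of Hoffman's bound then limits the number of sets of small degree. Sets of large degree, in turn, force smaller sets to be absent from $\mathcal{SD}(\mathcal F)$. The two effects balance at the golden ratio. The only external result used in the proofs is the spectrum of the Kneser graph.

## 2. The Kneser graph

Let $X$ be an $N$-element set, where $N>2\ell\ge 2$, and put
$$V=\binom N\ell,\qquad r=\frac{\ell}{N-\ell}.$$
For real functions on $\binom X\ell$, write $\mathbb E f$ for the average of $f$, and put $\langle f,h\rangle=\mathbb E[fh]$. Let $Kf(S)$ be the average of $f$ over the $\ell$-sets disjoint from $S$.

The operator $K$ is self-adjoint. Its eigenvalues are (Lovász [6])
$$(-1)^i\binom{N-\ell-i}{\ell-i}\Big/\binom{N-\ell}{\ell}=(-1)^i\prod_{j=0}^{i-1}\frac{\ell-j}{N-\ell-j},\qquad 0\le i\le\ell,$$
and the eigenspace for $i=0$ consists of the constant functions. Hence
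$$\text{on functions of mean zero, all eigenvalues of $K$ lie in }[-r,r^2].\tag{3}$$

The following lemma is the usual proof of Hoffman's bound (see [4]), applied to a test function with weights of Caro–Wei type.

**Lemma 4.** *Let $\mathcal U\subseteq\binom X\ell$ and $g=K1_{\mathcal U}$. Then*
$$\sum_{S\in\mathcal U}\frac{1+r}{r+g(S)}\le V.$$

*Proof.* Let $f=1_{\mathcal U}/(r+g)$. By (3),
$$\langle f,Kf\rangle\ge(1+r)(\mathbb Ef)^2-r\,\mathbb E[f^2].$$
Applying $f(S)f(R)\le\frac12\big(f(S)^2+f(R)^2\big)$ to all disjoint pairs $S,R\in\mathcal U$ gives $\langle f,Kf\rangle\le\mathbb E[gf^2]$. Therefore
$$(1+r)(\mathbb Ef)^2\le\mathbb E[(r+g)f^2]=\mathbb Ef,$$
so $(1+r)\,\mathbb Ef\le1$. ∎

## 3. Proof of Theorem 1

Let $\varphi=(1+\sqrt5)/2$, and put
$$\ell=2k-2,\qquad N=n-1,\qquad M=N-\ell,\qquad r=\ell/M,\qquad V=\binom N\ell.$$
The hypothesis says that $N\ge\varphi^2\ell$, or equivalently $M\ge\varphi\ell$. In particular, $M$ exceeds the integer $3\ell/2$. Thus
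$$r\le\varphi^{-1}\le1-r^2,\qquad M\ge\tfrac32\ell+1=\ell+k.\tag{4}$$

Every star satisfies (1), since it lies in a full star. From now on we assume that $\mathcal F$ is not a star, and we prove that (1) holds strictly.

### 3.1. The largest symmetric differences

Every member of $\mathcal{SD}(\mathcal F)$ has even size at most $\ell$. Let $\mathcal T$ consist of the members of size $\ell$.

For each $S\in\mathcal T$ fix a representation $S=F_1\triangle F_2$ with $F_1,F_2\in\mathcal F$. Then $F_1\cap F_2$ consists of a single element $x(S)\notin S$, which we call the *colour* of $S$. Put
$$S^+=S\cup\{x(S)\}=F_1\cup F_2.$$
Let $\mathcal I$ consist of the members of $\mathcal T$ that meet every member of $\mathcal T$, and let $\mathcal P=\mathcal T\setminus\mathcal I$.

**Lemma 5.** *Let $S,R\in\mathcal T$.*

(a) *If $G\in\mathcal F$ and $x(S)\notin G$, then $|S\cap G|\ge2$.*

(b) *If $x(S)\ne x(R)$, then $|S^+\cap R^+|\ge3$. Hence every $\ell$-subset of $S^+$ meets every $\ell$-subset of $R^+$. In particular, disjoint members of $\mathcal T$ have the same colour.*

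(c) *The map $S\mapsto S^+$ is injective on $\mathcal P$.*

*Proof.* Let $S=F_1\triangle F_2$ and $R=G_1\triangle G_2$ be the chosen representations.

(a) The set $G$ meets both $F_1\setminus\{x(S)\}$ and $F_2\setminus\{x(S)\}$, and these two sets partition $S$.

(b) Consider the $2\times2$ array with entries $F_i\cap G_j$. All four entries are nonempty subsets of $S^+\cap R^+$. The element $x(S)$ lies in at most one $G_j$, so it occurs in at most one column. Likewise $x(R)$ occurs in at most one row. Any other element occurs in at most one entry. Two elements therefore account for at most three entries, so $|S^+\cap R^+|\ge3$. The remaining assertions follow from $|S^+|=|R^+|=\ell+1$.

(c) Suppose that $S,R\in\mathcal P$ and $S^+=R^+$. Choose $S'\in\mathcal T$ disjoint from $S$. By (b), $x(S)=x(S')\notin S'$. So $S'$ is disjoint from $S^+$, and hence from $R$. By (b) again, $x(R)=x(S')=x(S)$. Thus $R=S$. ∎

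For $S\in\mathcal P$, define the normalized degree
$$g(S)=|\{R\in\mathcal T:R\cap S=\varnothing\}|\Big/\binom M\ell.$$
Every set $R$ counted here belongs to $\mathcal P$ and has colour $x(S)$. It therefore lies in the $M$-element set $[n]\setminus S^+$.

**Lemma 6.** *We have*
$$\frac{|\mathcal I|}r+\sum_{S\in\mathcal P}\frac{1+r}{r+g(S)}\le V.$$

*Proof.* By averaging, there is $z\in[n]$ such that $\mathcal I_z=\{S\in\mathcal I:z\notin S\}$ satisfies
$$|\mathcal I_z|\ge\Big(1-\frac\ell n\Big)|\mathcal I|\ge\Big(1-\frac\ell N\Big)|\mathcal I|=\frac{|\mathcal I|}{1+r}.$$
For $S\in\mathcal T$, let $\widetilde S$ be the image of $S$ under the transposition exchanging $x(S)$ and $z$. If $x(S)=z$, we use the identity. Then $\widetilde S$ is an $\ell$-subset of $S^+$ that avoids $z$.

We claim that, for all $S,R\in\mathcal T$,
$$\widetilde S\cap\widetilde R=\varnothing\iff S\cap R=\varnothing.\tag{5}$$
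If $S$ and $R$ have the same colour, the same permutation was applied to both. If their colours differ, both intersections are nonempty by Lemma 5(b). This proves (5).

Next, the map $S\mapsto\widetilde S$ is injective on $\mathcal I_z\cup\mathcal P$. It is the identity on $\mathcal I_z$, so suppose that $\widetilde S=\widetilde R$ with $S\in\mathcal P$. Choose $S'\in\mathcal T$ disjoint from $S$. By (5), $S'$ is also disjoint from $R$. Hence $S$ and $R$ have the same colour, and so $S=R$.

Apply Lemma 4 on $X=[n]\setminus\{z\}$ to $\mathcal U=\{\widetilde S:S\in\mathcal I_z\cup\mathcal P\}$. By (5), $K1_{\mathcal U}(\widetilde S)$ equals $0$ for $S\in\mathcal I_z$ and equals $g(S)$ for $S\in\mathcal P$. We obtain
$$\frac{1+r}{r}|\mathcal I_z|+\sum_{S\in\mathcal P}\frac{1+r}{r+g(S)}\le V,$$
and the lemma follows from the choice of $z$. ∎

### 3.2. The smaller symmetric differences

For $S\in\mathcal P$, put
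$$d(S)=\min\{|G\setminus S|:G\in\mathcal F,\ x(S)\notin G\}.$$
This is well defined because $\mathcal F$ is not a star.

Let $G$ attain the minimum, and note that $G\setminus S\subseteq[n]\setminus S^+$. Every $R\in\mathcal T$ disjoint from $S$ has colour $x(S)$. By Lemma 5(a), it contains at least two points of $G\setminus S$. Consequently
$$2\le d(S)\le k,\qquad g(S)\le1-\delta_{d(S)},\tag{6}$$
where $\delta_d$ is the probability that a uniformly random $\ell$-subset of an $M$-set contains at most one of $d$ prescribed points.

So a large degree forces $d(S)$ to be large. We next show that large values of $d(S)$ force sets to be absent from $\mathcal{SD}(\mathcal F)$. Define
$$w_j=\binom N{2k-2j-1}\Big/V\quad(1\le j\le k-1),\qquad w_k=0,$$
and put
$$u_d=\sum_{j=d}^kw_j,\qquad c=1-u_2.$$

**Lemma 7.** *We have*
$$|\mathcal{SD}(\mathcal F)|-\sum_{i=0}^{k-1}\binom N{2i}\le|\mathcal I|+\sum_{S\in\mathcal P}\big(c+u_{d(S)}\big)-cV.$$

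*Proof.* Fix $j$ with $2\le j\le k-1$. Put $s=2k-2j-1$ and $\mathcal P_j=\{S\in\mathcal P:d(S)>j\}$. Consider the pairs $(S,Y)$ with
$$S\in\mathcal P_j,\qquad x(S)\in Y\subseteq S^+,\qquad |Y|=s+1.$$

In every such pair, $Y\notin\mathcal{SD}(\mathcal F)$. Otherwise we could write $Y=F\triangle G$ with $F,G\in\mathcal F$ and $x(S)\in F\setminus G$. Then $G\setminus F\subseteq S$, so $|G\setminus S|\le|F\cap G|=j$. This contradicts $d(S)>j$.

Each $S\in\mathcal P_j$ is in $\binom\ell s$ pairs. Each $Y$ has $\binom{N-s}{\ell-s}$ supersets of size $\ell+1$ in $[n]$, so by Lemma 5(c) it is in at most that many pairs. Also
$$\binom\ell s\Big/\binom{N-s}{\ell-s}=\binom Ns\Big/\binom N\ell=w_j.$$
Hence at least $w_j|\mathcal P_j|$ sets of size $2k-2j$ are absent from $\mathcal{SD}(\mathcal F)$. The number of symmetric differences of this size is therefore at most
$$\binom n{2k-2j}-w_j|\mathcal P_j|=\binom N{2k-2j}+w_jV-w_j|\mathcal P_j|.$$

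Sum this over $j$, and add the empty set and the members of $\mathcal T$. The left side of the lemma is then at most
$$|\mathcal I|+|\mathcal P|-V+u_2V-\sum_{S\in\mathcal P}\big(u_2-u_{d(S)}\big),$$
which equals the right side. ∎

### 3.3. Comparing the weights

The golden ratio enters through the following estimate.

**Lemma 8.** *We have $c>r$, and for $2\le d\le k$,*
$$u_d(1+r-\delta_d)<c\,\delta_d.\tag{7}$$

*Proof.* We have $w_1=\ell/(M+1)<r$. For $1\le j\le k-2$,
$$\frac{w_{j+1}}{w_j}=\frac{(\ell+1-2j)(\ell-2j)}{(M+2j)(M+2j+1)}\le r\cdot\frac{\ell-2j}M=r^2-\frac{2jr}M.\tag{8}$$
Summing a geometric series and using (4), we get
$$u_d\le\frac{w_d}{1-r^2}\le\varphi w_d,\qquad u_2<\frac{r^3}{1-r^2}\le r^2.$$
Hence $c>1-r^2\ge\varphi^{-1}\ge r$.

*The case $d=2$.* Here $\delta_2=1-\frac{\ell(\ell-1)}{M(M-1)}\ge1-r^2\ge r$. Thus
$$u_2(1+r-\delta_2)\le u_2<r^2<c\,\delta_2.$$

*The case $d\ge3$.* For $0\le j\le k$, let
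$$p_j=\binom{M-j}\ell\Big/\binom M\ell$$
be the probability that a random $\ell$-subset of an $M$-set avoids $j$ prescribed points. By (4), $p_j>0$. For $1\le j\le k$ we have $M-j+1\ge M/2$, so
$$\frac{p_j}{p_{j-1}}=1-\frac\ell{M-j+1}=1-r-\frac{(j-1)r}{M-j+1}\ge r^2-\frac{2jr}M.$$
Comparing with (8) gives $w_d\le w_1p_{d-1}<rp_{d-1}$. This also holds for $d=k$, where $w_k=0$. Hence
$$u_d<\varphi\, r\,p_{d-1}.$$
On the other hand, $p_{d-1}-p_d\ge rp_{d-1}$, and so
$$\delta_d=p_d+d(p_{d-1}-p_d)\ge\big(1+(d-1)r\big)p_{d-1}\ge(\varphi+d-1)\,r\,p_{d-1}.\tag{9}$$
Since $c>\varphi^{-1}$ and $1+r\le\varphi$, inequality (7) will follow from
$$\varphi-\delta_d\le\varphi^{-2}(\varphi+d-1).\tag{10}$$

For $d\ge4$, the right side of (10) exceeds $1.76>\varphi$.

For $d=3$, the right side exceeds $1.38$. By (4), $r\le\ell/(M-1)\le2/3$, so $p_2\ge(1-r)/3$. Then (9) gives
$$\delta_3\ge\frac{(1+2r)(1-r)}3\ge\frac7{27}>\frac14.$$
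The left side of (10) is therefore less than $1.37$. ∎

### 3.4. Conclusion

Let $S\in\mathcal P$ and $d=d(S)$. By (7) and (6),
$$c+u_d<c\,\frac{1+r}{1+r-\delta_d}\le c\,\frac{1+r}{r+g(S)}.$$
Also $1<c/r$. If $\mathcal T\neq\varnothing$, Lemma 6 now gives
$$|\mathcal I|+\sum_{S\in\mathcal P}\big(c+u_{d(S)}\big)<c\left(\frac{|\mathcal I|}r+\sum_{S\in\mathcal P}\frac{1+r}{r+g(S)}\right)\le cV.$$
If $\mathcal T=\varnothing$, the left side is $0<cV$. In either case Lemma 7 shows that (1) holds strictly. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use a classical family, which was also considered for ordinary differences in [3]. Let
$$t=\lceil\sqrt{k\ln k}\,\rceil,\qquad T=\{2,\dots,t+1\},\qquad Z=[n]\setminus[t+1],\qquad m=|Z|=n-t-1,$$
and define
$$\mathcal F=\Big\{F\in\binom{[n]}k:1\in F,\ F\cap T\ne\varnothing\Big\}\cup\Big\{F\in\binom{[n]}k:T\subseteq F\Big\}.$$
This family is intersecting. We compare its symmetric differences with those of the full star at $1$, which are the even subsets of $\{2,\dots,n\}$ of size at most $2k-2$.

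**Sets lost.** Let $S\subseteq\{2,\dots,n\}$ have size $2k-2j$, where $1\le j\le k$.

- If $|S\cap T|\ge2$, split $S$ into two equal halves that both meet $T$. Add to both halves the same $j$-set, chosen to contain $1$ and avoid $S$.
- If $|S\cap T|\le1$ and $j\ge2$, split $S$ into any two equal halves. Add to both the same $j$-set, chosen to avoid $S$ and to contain $1$ and a point of $T$.

In both cases we obtain two members of $\mathcal F$ with symmetric difference $S$. So the number of lost sets is at most
$$L=\binom m{2k-2}+t\binom m{2k-3}.$$

**Sets gained.** Let $C\subseteq T$ have size $i\ge1$, and let $W\subseteq Z$ have size $2k-1-t-i$. Split $W$ into parts $W_1$ and $W_2$ of sizes $k-1-i$ and $k-t$. Then $\{1\}\cup C\cup W_1$ and $T\cup W_2$ belong to $\mathcal F$, and their symmetric difference is $\{1\}\cup(T\setminus C)\cup W$. These sets contain $1$, and distinct pairs $(C,W)$ give distinct sets. So the number of gained sets is at least
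$$G=\sum_{i=1}^t\binom ti\binom m{2k-1-t-i}.$$

**Comparison.** We show that $G>L$. Since $n\ge2k$, we have $G>0$. If $m<2k-3$, then $L=0$ and we are done. Assume that $m\ge2k-3$.

For large $k$, the hypothesis gives $n\le(2+2\varphi)k-7.5t$. Since $6.5>4\varphi$,
$$\frac{2k-2t}{n-2k+t}\ge\frac1\varphi\cdot\frac{1-t/k}{1-2t/k}\ge\frac{1+t/k}{\varphi}=:q,$$
and $1/2<q<1$. For $2k-2t\le s\le2k-2$ we have $m-s+1\le n-2k+t$, and hence
$$\binom m{s-1}\ge q\binom ms.$$
It follows that $L\le(t+2)\binom m{2k-3}$, while
$$G\Big/\binom m{2k-3}\ge\sum_{i=1}^t\binom tiq^{t+i-2}=q^{t-2}\big((1+q)^t-1\big)\ge(q+q^2)^t-1.$$
Finally, $\varphi^{-1}+\varphi^{-2}=1$ gives $q+q^2\ge1+t/k$. For large $k$, therefore,
$$(q+q^2)^t\ge\exp\Big(\frac{t^2}k-\frac{t^3}{2k^2}\Big)\ge(1-o(1))k>t+3.$$
Thus $G>L$, and $\mathcal F$ violates (1). ∎

## 5. Proof of Theorem 3

In this section put
$$\ell=k-1,\qquad N=n-1\ge5\ell,\qquad V=\binom N\ell,\qquad r=\frac\ell{N-\ell}\le\frac14.$$
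Let $\mathcal F$ be intersecting and suppose that
$$|\mathcal D(\mathcal F)|\ge\sum_{i=0}^\ell\binom Ni.\tag{11}$$
We show that $\mathcal F$ is a full star.

All differences have size at most $\ell$. Let $\mathcal T$ now consist of those of size $\ell$. Since $\binom N{i-1}\le\frac14\binom Ni$ for $1\le i\le\ell$, assumption (11) gives
$$|\mathcal T|\ge\sum_{i=0}^\ell\binom Ni-\sum_{i=0}^{\ell-1}\binom ni=V-\sum_{i=0}^{\ell-2}\binom Ni\ge\frac{11}{12}V.\tag{12}$$
For each $D\in\mathcal T$, choose a *colour* $x(D)\notin D$ with $D\cup\{x(D)\}\in\mathcal F$. Let $\mathcal T_x\subseteq\binom{[n]\setminus\{x\}}\ell$ be the class of colour $x$. Put $\mu_x=|\mathcal T_x|/V$ and $\mu=\max_x\mu_x$.

### Step 1. One colour class is large

*Claim.* Among any $s\ge4$ pairwise disjoint members of $\mathcal T$, at least $s-1$ have the same colour.

If two disjoint members have different colours, then one contains the colour of the other, because $\mathcal F$ is intersecting. Each colour lies in at most one of the $s$ sets. So if all $s$ colours were distinct, we would have $\binom s2\le s$, which is false for $s\ge4$.

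Hence two of the sets, $D$ and $D'$, share a colour $x$. Let $D''$ be another of the $s$ sets, with $x\notin D''$. Then $D''\cup\{x(D'')\}$ meets both $D\cup\{x\}$ and $D'\cup\{x\}$, which forces $x(D'')=x$. At most one of the $s$ sets contains $x$, so the claim follows.

Now choose five pairwise disjoint $\ell$-subsets $D_1,\dots,D_5$ of $[n]$ uniformly at random. If $s$ of them lie in $\mathcal T$, the claim gives at least $3(s-3)$ pairs of the same colour. This bound is trivial for $s\le3$. Put
$$\alpha=|\mathcal T|\Big/\binom n\ell,\qquad \pi=\sum_x\Pr[D_1,D_2\in\mathcal T_x].$$
Taking expectations gives $10\pi\ge3(5\alpha-3)$.

Let $\rho=\ell/(n-\ell)\le1/4$. The probability that $D_1$ and $D_2$ both avoid a given point is $(1-\rho)/(1+\rho)$. Using (3) on the ground set $[n]\setminus\{x\}$, we obtain
$$\Pr[D_1,D_2\in\mathcal T_x]=\frac{1-\rho}{1+\rho}\langle1_{\mathcal T_x},K1_{\mathcal T_x}\rangle\le\frac{1-\rho}{1+\rho}\Big(\mu_x^2+\frac{\mu_x(1-\mu_x)}{16}\Big).$$
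Since $\sum_x\mu_x=(1+\rho)\alpha$, summing over $x$ gives $\pi\le\alpha(1-\rho)(1+15\mu)/16$. By (12), $1/\alpha\le\frac{12}{11}(1+\rho)$. Therefore
$$\frac{1+15\mu}{16}\ge\frac3{10}\cdot\frac{5-3/\alpha}{1-\rho}\ge\frac{3(19-36\rho)}{110(1-\rho)}\ge\frac4{11}.$$
Thus $\mu\ge53/165$. Relabel the points so that $\mu_n=\mu$.

### Step 2. Counting differences around the point $n$

Let $\mathcal B=\{F\in\mathcal F:n\notin F\}$. If $\mathcal B=\varnothing$, then every difference avoids $n$. By (11), every $\ell$-subset of $[N]$ is then a difference, so $\mathcal F$ is the full star at $n$. Assume for a contradiction that $\mathcal B\ne\varnothing$.

The following count is adapted from [3]. Let $\mathcal N_i$ consist of the $i$-subsets of $[N]$ that are disjoint from some member of $\mathcal B$. Put
$$\mathcal A=\binom{[N]}\ell\setminus\mathcal N_\ell,\qquad \mathcal E=\mathcal T\cap\mathcal N_\ell,\qquad a=\frac{|\mathcal A|}V,\qquad b=\frac{|\mathcal E|}V.$$
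Since $\mathcal F$ is intersecting, $\mathcal T_n\subseteq\mathcal A$. Hence $53/165\le a<1$.

At most $(a+b)V+\sum_{i<\ell}\binom Ni$ differences avoid $n$. Every difference containing $n$ has the form $\{n\}\cup W$, where $W\in\mathcal N_i$ for some $i<\ell$. So (11) implies
$$b\ge1-a-\Gamma,\qquad\text{where }\ \Gamma=\frac1V\sum_{i<\ell}|\mathcal N_i|.$$

The trivial bound $|\mathcal N_i|\le\binom Ni$ gives $\Gamma<1/3$. Moreover, for $1\le i\le\ell$, each member of $\mathcal N_{i-1}$ lies in at least $N-k-i+1\ge3i$ members of $\mathcal N_i$. Each member of $\mathcal N_i$ contains $i$ members of $\mathcal N_{i-1}$. Hence $|\mathcal N_{i-1}|\le|\mathcal N_i|/3$, and so $\Gamma<(1-a)/2$. We conclude that
$$b>\frac{1-a}2\qquad\text{and}\qquad b>\frac23-a.\tag{13}$$

### Step 3. The families $\mathcal A$ and $\mathcal E$ cannot both be this large

Let $D\in\mathcal E$. Then $D\notin\mathcal A$, so $x(D)\ne n$ and $D\cup\{x(D)\}\in\mathcal B$. Every member of $\mathcal A$ disjoint from $D$ must therefore contain $x(D)$. With $K$ acting on $\binom{[N]}\ell$, this gives $K1_{\mathcal A}(D)\le r\le1/4$. Thus
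$$\langle1_{\mathcal E},K1_{\mathcal A}\rangle\le b/4.$$

We now use both ends of the spectrum, as Huang [5] did for disjoint cross-intersecting families. By (3), the operator $K+\frac3{32}I$ has norm at most $\frac5{32}$ on functions of mean zero. Since $\mathcal A\cap\mathcal E=\varnothing$,
$$\frac b4\ge\Big\langle1_{\mathcal E},\big(K+\tfrac3{32}I\big)1_{\mathcal A}\Big\rangle\ge\frac{35}{32}ab-\frac5{32}\sqrt{a(1-a)b(1-b)}.$$
As $35a>8$ and $b>0$, this rearranges to
$$(35a-8)^2\le25a(1-a)\,\frac{1-b}b.\tag{14}$$

The first inequality in (13) gives $(1-b)/b<(1+a)/(1-a)$. Substituting this into (14) yields $1200a^2-585a+64<0$, and hence $a<0.322$. The second inequality in (13) then gives $b>0.344$. The right side of (14) is therefore less than
$$25\cdot0.322\cdot0.678\cdot\frac{0.656}{0.344}<10.41.$$
But $a\ge53/165$, so the left side of (14) is at least $(107/33)^2>10.51$. This contradiction proves Theorem 3. ∎
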